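# The sharp remainder in the local maximal inequality, and ratio-type empirical processes without local bracketing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local maximal inequality of Giné and Koltchinskii, like its later extensions, bounds the supremum of an empirical process by a Gaussian term plus a remainder. We replace the remainder by a smaller one. For polynomial uniform entropy the gain can be a power of the sample size. For polynomial and logarithmic entropy we prove matching lower bounds. We deduce that the local bracketing condition in the Giné–Koltchinskii ratio limit theorem is unnecessary, which answers a question in their paper.

## 1. Setting and previous results

Let $X_1,\dots,X_n$ be i.i.d. with law $P$. Let $\mathcal F$ be a countable class of measurable functions with measurable envelope $F$, where $0<\|F\|_2<\infty$. Assume
$$Pf^2\le\sigma^2\quad(f\in\mathcal F),\qquad \sigma=\delta\|F\|_2,\qquad 0<\delta\le1 .$$
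Assume also that, for a nonincreasing $H:(0,1]\to[1,\infty)$ and all finitely supported probability measures $Q$,
$$\log N\big(\mathcal F,L_2(Q),\varepsilon\|F\|_{L_2(Q)}\big)\le H(\varepsilon),\qquad 0<\varepsilon\le 1. \tag{1}$$
Covering numbers refer to closed balls with arbitrary centres. Put
$$J(x)=\int_0^x\sqrt{H(\varepsilon)}\,d\varepsilon<\infty,\qquad \kappa=\frac{J(\delta)^2}{\delta^2},\qquad G=\sqrt n\,\|F\|_2J(\delta)=\sigma\sqrt{n\kappa},$$
$$Z=\sup_{f\in\mathcal F}\Big|\sum_{i=1}^n\big(f(X_i)-Pf\big)\Big| .$$
Constants in $\lesssim$ and $\asymp$ are absolute unless indicated otherwise.

The best previous bounds I know of are the following.

* Giné and Koltchinskii [1, Theorem 3.1] proved $EZ\lesssim_H G+H(\delta)$ for $F\le1$ and regularly varying $H$.
* Van der Vaart and Wellner [2] proved $EZ\lesssim G+\kappa$ for $F\le 1$ and arbitrary $H$.
* Chernozhukov, Chetverikov and Kato [3] proved $EZ\lesssim G+\kappa\|\max_iF(X_i)\|_2$ for unbounded $F$.
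* Ding, Li and Xue [4] obtained a remainder $\inf_u\{uh+nP(F1_{F>u})\}$, where $h$ is an expected empirical entropy at scale $\sigma$.

Smaller remainders are known in more restricted settings. Major [5] proved sharp Bennett-type bounds for polynomial covering numbers and constant envelope. Sharp bounds for finite classes are in [6, 7]. The papers [4, 8] obtain smaller remainders from *sup-norm* entropy, which is infinite already for indicators of intervals.

Theorem 4.6 of [1] extends Alexander's ratio limit theorem [9] from VC classes of sets to VC-subgraph classes. It assumes a *local bracketing condition*: each small $L_2(P)$-ball in the class lies in one bracket of comparable size. This fails even for indicators of unions of two intervals. In [1, Remark 4.8] the authors ask whether some such condition is unavoidable for classes of functions.

## 2. New results

Define
$$\psi(h,\nu)=\frac{h}{\log(e+h/\nu)},\qquad B(u,h)=u\,\psi\Big(h,\frac{n\sigma^2}{u^2}\Big),$$
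$$\Lambda(D)=\inf_{u>0}\{uD+nP(F-u)_+\}=n\int_0^{D/n}F^*(s)\,ds .$$
Here $F^*$ is the nonincreasing rearrangement of $F$, extended by zero beyond $1$. The function $\Lambda$ is concave and nondecreasing. By Hölder's inequality,
$$\Lambda(D)\le n^{1/p}D^{1-1/p}\|F\|_p\qquad(1\le p\le\infty). \tag{2}$$

**Theorem 1.**

(a) For every $H$,
$$EZ\lesssim G+\inf_{u>0}\{B(u,\kappa)+nP(F-u)_+\}.$$
If $F\le1$, then for all $q\ge1$,
$$\|Z\|_q\lesssim\sigma\sqrt{n(\kappa+q)}+\frac{\kappa+q}{\log\big(e+(\kappa+q)/(n\sigma^2)\big)} . \tag{3}$$

(b) Suppose that for some $K,\alpha>0$,
$$H(\lambda\varepsilon)\le K\lambda^{-\alpha}H(\varepsilon)\qquad(0<\varepsilon\le\lambda\varepsilon\le1). \tag{4}$$
Then
$$EZ\lesssim_{K,\alpha}G+\int_\delta^1\Lambda(H(\varepsilon))\,d\varepsilon .$$
In particular, if $F\le1$, the remainder $H(\delta)$ of [1] can be replaced by $\int_\delta^1H(\varepsilon)\,d\varepsilon$.

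Part (a) contains the bounds quoted from [1–3]. Indeed $B(u,\kappa)\le u\kappa$, and $nP(F-u)_+\le u$ for $u=2E\max_iF(X_i)$. It also extends the Bennett behaviour found in [5] to arbitrary entropies and envelopes.

Part (b) gives a much larger gain. Let $F\le1$, let $H(\varepsilon)=v\varepsilon^{-\alpha}$ with $0<\alpha<2$, and suppose $\mu=n\|F\|_2^2\ge v$. Then (b) and (2) give
$$EZ\lesssim_\alpha\sqrt{\mu v}\,\delta^{1-\alpha/2}+\begin{cases}v,&\alpha<1,\\ v\log(e\mu/v),&\alpha=1,\\ v(\mu/v)^{1-1/\alpha},&\alpha>1.\end{cases} \tag{5}$$
The earlier remainder is $v\delta^{-\alpha}$. Even if $\delta$ is enlarged optimally, the earlier bound never falls below order $v(\mu/v)^{\alpha/(2+\alpha)}$. For $F\equiv1$, $\alpha=v=1$ and $\delta\le 1/n$, this is $n^{1/3}$, whereas (5) gives $\log n$.

The next theorem shows, in particular, that (5) is the exact worst-case order.

**Theorem 2.**

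(a) Let $H$ satisfy (4). For every $n$, every $\delta$ and every law of $F$, there is a class satisfying the assumptions of Section 1 with
$$EZ\gtrsim_{K,\alpha}\int_0^1\Lambda(H(\varepsilon))\,d\varepsilon .$$

Now fix $n,\delta,H$ and $b\in(0,1]$ with $\mu=nb^2\ge H(1)$. Let $\mathcal W$ be the supremum of $EZ$ over all $(P,\mathcal F,F)$ as in Section 1 with $F\le1$ and $\|F\|_2=b$.

(b) Suppose (4) holds, and in the same range $H(\varepsilon)\le K\lambda^\beta H(\lambda\varepsilon)$ for some $\beta<2$. Then
$$\mathcal W\asymp_{K,\alpha,\beta}G+\int_0^1\min\{\mu,H(\varepsilon)\}\,d\varepsilon .$$

(c) If $H(\varepsilon)=v\log(e/\varepsilon)$ with $v\ge2$, then
$$\mathcal W\asymp\sigma\sqrt{nH(\delta)}+\psi(H(\delta),n\sigma^2).$$

All lower bounds are attained by finite classes of centred functions.

Part (b) covers every regularly varying entropy of exponent in $(0,2)$. I do not claim matching lower bounds for slowly varying entropies other than those in (c).

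### Ratio-type processes

Let $\mathcal F$ be a countable class with $|f|\le1$. Let $\sigma(f)\in(0,s]$ satisfy $\|f\|_2\le\sigma(f)$. Fix $\rho\in(1,2]$, and for $i\ge0$ put
$$t_i=s\rho^{-i},\qquad \mathcal F_i=\{f:t_{i+1}<\sigma(f)\le t_i\}.$$
Suppose $\mathcal F_i$ satisfies (1) with an envelope $F_i\le1$ and a function $H_i$ with finite entropy integral. Let $\kappa_i$ be the corresponding value of $\kappa$ at $\delta_i=\min(1,t_i/\|F_i\|_2)$. For an empty or null slice, set $\kappa_i=1$. For $0<r<s$, define
$$w_i=\kappa_i+\log(i+1),\qquad w(r)=\max_{i:\,t_i>r}w_i,$$
$$T_n(r)=\sup_{\sigma(f)>r}\frac{|P_nf-Pf|}{\sigma(f)},\qquad a_n(r,w)=\sqrt{\frac wn}+\frac{w}{nr\log\big(e+w/(nr^2)\big)} .$$

**Theorem 3.** There is an absolute constant $C$ with the following properties. For $x\ge1$, with probability at least $1-e^{-x}$, simultaneously for all $i$ and all $f\in\mathcal F_i$,
$$\max_{k\le n}\Big|\sum_{l\le k}(f(X_l)-Pf)\Big|\le C\Big[\sigma(f)\sqrt{n(w_i+x)}+\psi\big(w_i+x,n\sigma(f)^2\big)\Big]. \tag{6}$$
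On this event, $T_n(r)\le Ca_n(r,w(r)+x)$ for all $r$. Almost surely, for all sufficiently large $n$ and all $r$,
$$T_n(r)\le Ca_n\big(r,w(r)+\log\log n\big).$$
In particular, all three parts of [1, Theorem 4.6] hold without local bracketing, and its almost sure part needs no monotonicity assumptions.

### Least squares

**Corollary 4.** Let $Y=g_0(X)+\eta$, where $E[\eta|X]=0$, $E[\eta^2|X]$ is bounded, and $E|\eta|^p<\infty$ for some $p\ge2$. Let $\mathcal G\ni g_0$ be a countable class satisfying (1) with envelope $1$ and $H(\varepsilon)=v\varepsilon^{-\alpha}$, $0<\alpha<2$. Suppose the residual sum of squares of $\hat g\in\mathcal G$ on $n$ i.i.d. observations is at most that of $g_0$. Then
$$\|\hat g-g_0\|_2=O_P\big(n^{-1/(2+\alpha)}+n^{-1/2+1/(2p)}\big).$$

Han and Wellner [10] obtained this rate for errors independent of $X$. For dependent errors it was obtained under sup-norm entropy [4, 8]. Corollary 4 needs neither assumption.

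### Standard tools

Let $\xi_i$ be independent random signs. Dudley's inequality states that if $T\subset\mathbb R^n$ lies in the Euclidean ball of radius $s$ about $0$, then
$$E\sup_{t\in T}\Big|\sum_i\xi_it_i\Big|\lesssim\int_0^s\sqrt{1+\log N(T,\ell_2,u)}\,du .$$
Suppose a class satisfies $|f|\le a$ and $Pf^2\le\sigma^2$, and let $R=E\sup_f|\sum_i\xi_if(X_i)|$. Then
$$E\sup_f\sum_if(X_i)^2\le n\sigma^2+8aR,\qquad \|Z\|_q\lesssim R+\sigma\sqrt{nq}+aq\quad(q\ge1). \tag{7}$$
The first inequality is due to Talagrand; see [1, (2.2)]. The second is symmetrization together with the moment form of Talagrand's concentration inequality [11, Proposition 3.1].

The function $\psi$ is increasing in each variable and homogeneous of degree one. It is subadditive in $h$, because $\psi(h,\nu)/h$ decreases in $h$. Also $\psi(h,\lambda\nu)\le(1+\log\lambda)\psi(h,\nu)$ for $\lambda\ge1$. Hence, for $0<\theta\le1$,
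$$\int_0^u\psi\Big(h,\frac{n\sigma^2}{t^2}\Big)dt\le3B(u,h),\qquad B(\theta u,h)\le\theta\big(1+2\log(1/\theta)\big)B(u,h). \tag{8}$$

## 3. A counting lemma

We will need to count sets of sample points on which some $|f|$ exceeds $t$. Condition (1) limits shattering only when there is a gap, say between $|f|>t$ and $|f|\le t/2$. We must therefore count partially defined Boolean functions. Replacing these by total functions costs an extra logarithm in general [12]. The following lemma avoids that loss by using sparsity.

Let $\mathcal P$ be a family of pairs $(I,I^+)$ with $I\subset I^+\subset V$, where $V$ is finite. Say that $\mathcal P$ *shatters* $T\subset V$ if, for every $T'\subset T$, some pair satisfies $T'\subset I$ and $(T\setminus T')\cap I^+=\emptyset$. Let $\operatorname{sh}(\mathcal P)$ be the number of shattered sets, including the empty set.

**Lemma 5.** Suppose $\mathcal P$ is nonempty, its first components are distinct, and $|I^+|\le\ell$ for every pair. Then
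$$|\mathcal P|\le e^{2\ell}\operatorname{sh}(\mathcal P)^2 .$$

The splitting step below follows Pajor's proof of the Sauer–Shelah lemma and the separating trees of Mendelson and Vershynin [13]. We stop the splitting with an entropy estimate.

*Proof.* We use induction on $|\mathcal P|$. For $x\in V$, let $u_x$ and $u_x^+$ be the fractions of pairs with $x\in I$ and with $x\in I^+$, respectively.

Suppose first that $\sqrt{u_x}\le u_x^+$ for all $x$. This includes the case $|\mathcal P|=1$. Apply subadditivity of Shannon entropy to the first component of a uniformly random pair:
$$\log|\mathcal P|\le\sum_xu_x\log\frac e{u_x}\le2\sum_x\sqrt{u_x}\le2\sum_xu_x^+\le2\ell .$$
Since $\operatorname{sh}(\mathcal P)\ge1$, the claim follows.

Otherwise, choose $x$ with $\sqrt{u_x}>u_x^+$. Then $u_x>0$ and $u_x^+<1$. So the subfamilies $\mathcal P_1=\{x\in I\}$ and $\mathcal P_0=\{x\notin I^+\}$ are nonempty and disjoint. Neither shatters a set containing $x$. If both shatter $T$, then $\mathcal P$ shatters both $T$ and $T\cup\{x\}$. Hence, by induction,
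$$\operatorname{sh}(\mathcal P)\ge\operatorname{sh}(\mathcal P_1)+\operatorname{sh}(\mathcal P_0)\ge e^{-\ell}\sqrt{|\mathcal P|}\Big(\sqrt{u_x}+\sqrt{1-u_x^+}\Big).$$
The last factor is at least $u_x^++(1-u_x^+)=1$. ∎

## 4. The number of large values

Put $m=\lfloor\log_2(1/\delta)\rfloor$. For $0\le j\le m$, let
$$\varepsilon_j=2^{-j},\qquad h_j=\min\Big\{H(\delta/16),\ H(\varepsilon_j/16)\log\frac{e\varepsilon_j}{\delta}\Big\}\ge1 .$$
For $t>0$, the sets
$$S_j(t)=\{t/\varepsilon_j<F\le\min(2t/\varepsilon_j,\ t/\delta)\},\qquad 0\le j\le m,$$
partition $\{t<F\le t/\delta\}$. For $\mathcal A\subset\{0,\dots,m\}$, define
$$N(t,\mathcal A)=\sup_f\#\Big\{i\le n:\ |f(X_i)|>t,\ X_i\in\bigcup_{j\in\mathcal A}S_j(t)\Big\},$$
$$N_*(t)=\#\{i\le n:F(X_i)>t/\delta\}.$$

**Proposition 6.** With $\nu=n\sigma^2/t^2$ and $q\ge1$,
$$\|N(t,\mathcal A)\|_q+\|N_*(t)\|_q\lesssim\nu+\psi(q,\nu)+\sum_{j\in\mathcal A}\psi(h_j,\nu).$$

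*Proof.* Write $N=N(t,\mathcal A)$ and $U=\bigcup_{j\in\mathcal A}S_j(t)$. Set
$$h'=\sum_{j\in\mathcal A}H(\varepsilon_j/16)\log(\varepsilon_j/\delta),\qquad h=\min\{h',H(\delta/16)\}\le\sum_{j\in\mathcal A}h_j .$$
We first prove that, with $K_0=8e^{12}$,
$$\Pr(N\ge k)\le e^{32h}(K_0\nu/k)^{k/2}\qquad\text{for all integers }k\ge K_0\nu . \tag{9}$$
We may assume $k\le n$. Put $p=4\sigma^2/t^2$ and $M=\lceil k/p\rceil$. Then
$$P(|f|>t/2)\le p\le\tfrac12,\qquad Mp\le2k,\qquad n/M\le4\nu/k\le\tfrac12 .$$
Extend the sample to $X_1,\dots,X_M$. This is the classical ghost sample device, with unequal sample sizes. Let
$$\varphi=(\delta F/t)^2\,1_{\{F\le t/\delta\}} .$$
Then $0\le\varphi\le1$ and $P\varphi\le p/4$.

**Step 1: (9) with $h'$ in place of $h$.** Let $\pi$ be the probability that $X_1,\dots,X_k\in U$ and that some $f$ satisfies $|f(X_i)|>t$ for all $i\le k$. Then $\Pr(N\ge k)\le\binom nk\pi$.

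Call a $k$-set $I\subset[M]$ *good* if $X_i\in U$ for all $i\in I$, and some $f$ satisfies both

* $|f(X_i)|>t$ for all $i\in I$;
* the set $I^+=\{i\le M:|f(X_i)|>t/2\}$ has at most $5k$ elements.

Condition on $(X_i)_{i\in I}$ and choose the first $f$ with the first property, if one exists. The conditional mean of $|I^+\setminus I|$ is at most $2k$. By Markov's inequality, $I$ is good with probability at least $\pi/2$. Thus
$$\Pr(N\ge k)\le2(n/M)^k\,E\#\{\text{good sets}\}. \tag{10}$$

Fix the sample. Choose one witness $f$ for each good set, and let $\mathcal P$ be the resulting family of pairs $(I,I^+)$. Let $V_j=\{i\le M:X_i\in S_j(t)\}$.

Suppose $\mathcal P$ shatters $T\subset V_j$, where $|T|=d\ge1$. Let $Q$ be the empirical measure of $(X_i)_{i\in T}$, so that $\|F\|_{L_2(Q)}\le2t/\varepsilon_j$. By Hoeffding's inequality, a maximal family of subsets of $T$ with pairwise symmetric differences larger than $d/4$ has at least $e^{d/8}$ members. The functions realizing these subsets have pairwise $L_2(Q)$-distances greater than
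$$t/4\ge2(\varepsilon_j/16)\|F\|_{L_2(Q)} .$$
So (1) gives $d\le d_j:=8H(\varepsilon_j/16)$.

Every shattered set lies in $\bigcup_{j\in\mathcal A}V_j$, and its subsets are shattered. Put $\lambda_j=(\varepsilon_j/\delta)^2\ge1$, and note that $1/\lambda_j\le\varphi$ on $S_j(t)$. Summing over all subsets $T$ of $\bigcup_{j\in\mathcal A}V_j$, we get
$$\operatorname{sh}(\mathcal P)\le\sum_T\prod_{j\in\mathcal A}\lambda_j^{d_j-|T\cap V_j|}\le e^{16h'}\prod_{i=1}^M(1+\varphi(X_i)).$$
Since $P(1+\varphi)^2\le1+3p/4$, it follows that $E\operatorname{sh}(\mathcal P)^2\le e^{32h'+2k}$. Lemma 5 with $\ell=5k$, together with (10), gives
$$\Pr(N\ge k)\le2e^{32h'}(4e^{12}\nu/k)^k\le e^{32h'}(K_0\nu/k)^{k/2}.$$

**Step 2: (9) with $H(\delta/16)$ in place of $h$.** Let $\Omega'$ be the event that $\sum_{i\le M}\varphi(X_i)\le6k$ and that some $f$ satisfies both

* at least $k$ indices $i\le n$ have $|f(X_i)|>t$ and $F(X_i)\le t/\delta$;
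* at most $5k$ indices $n<i\le M$ have $|f(X_i)|>t/2$.

Chernoff's bound gives $\Pr(\sum_{i\le n}\varphi(X_i)\ge k)\le(e\nu/k)^k$. For each fixed $f$, the sum $\sum_{n<i\le M}(\varphi+1_{|f|>t/2})(X_i)$ has mean at most $5k/2$. Conditioning on the first $n$ points and using Markov's inequality, we obtain
$$\Pr(N\ge k)\le(e\nu/k)^k+2\Pr(\Omega').$$

By exchangeability, we may bound $\Pr(\Omega')$ by fixing points $x_1,\dots,x_M$ with $\sum_i\varphi(x_i)\le6k$, and replacing $[n]$ by a uniformly random $n$-subset $\Pi\subset[M]$.

Let $V=\{i:F(x_i)\le t/\delta\}$, which we may assume is nonempty. By (1) there are at most $e^{H(\delta/16)}$ functions $g$ such that every $f$ satisfies, for one of them,
$$\sum_{i\in V}(f-g)^2(x_i)\le\frac{\delta^2}{256}\sum_{i\in V}F(x_i)^2\le\frac{6kt^2}{256}.$$
For this $g$, fewer than $k/2$ indices in $V$ have $|f-g|(x_i)\ge t/4$. Put $D_g=\{i\in V:|g(x_i)|>3t/4\}$. On $\Omega'$, some $g$ therefore satisfies
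$$|D_g\cap\Pi|\ge k/2,\qquad|D_g\setminus\Pi|\le6k .$$
Fix $g$ and let $l=\max(\lceil k/2\rceil,|D_g|-6k)$. These conditions force $|D_g\cap\Pi|\ge l$, which has probability at most
$$\binom{|D_g|}{l}(n/M)^l\le2^{6k}(2n/M)^l\le(2^{15}\nu/k)^{k/2}.$$
Hence $\Pr(N\ge k)\le3e^{H(\delta/16)}(2^{15}\nu/k)^{k/2}$. Since $9\cdot2^{15}\le K_0$, this completes the proof of (9).

**Step 3: moments.** Put $y=32h+q$, $z=y/\nu$ and $N_0=4K_0(\nu+\psi(y,\nu))$. Then
$$\frac{N_0}{K_0\nu}\ge\frac{e+z}{\log(e+z)}\ge\sqrt{e+z}.$$
For $s\ge1$ and $k=\lceil sN_0\rceil$, this gives $\frac k2\log\frac{k}{K_0\nu}\ge sy$. By (9), $\Pr(N\ge sN_0)\le e^{-sq}$. Therefore
$$E(N/N_0)^q\le1+\int_1^\infty qs^{q-1}e^{-sq}\,ds\le2 .$$
So $\|N\|_q\le2N_0$, and subadditivity of $\psi$ gives the claimed bound for $N$.

Finally, $N_*(t)$ is binomial with mean at most $\nu$. It therefore satisfies (9) with $h=0$, and the same calculation applies. ∎

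## 5. Proof of Theorem 1

Both parts follow from one inequality, which holds for every $H$.

**Theorem 7.** Let $\tau_0,\dots,\tau_m>0$, $\tau=\max_j\tau_j$ and $q\ge1$. Then
$$\|Z\|_q\lesssim\sigma\sqrt{n(\kappa+q)}+B(\tau,q)+\sum_{j=0}^m\Big[B(\tau_j,h_j)+\Big\|\sum_{i=1}^n(\varepsilon_jF(X_i)-\tau_j)_+\Big\|_q\Big].$$

*Proof.* Put $a=\sigma\sqrt{n/(\kappa+q)}$ and
$$\Gamma=\sigma\sqrt{n(\kappa+q)}=n\sigma^2/a=a(\kappa+q).$$
Let $f^a=\max(-a,\min(f,a))$, and let $Z^a$ be the analogue of $Z$ for the functions $f^a$. We have $|f-f^a|=(|f|-a)_+$ and $P(|f|-a)_+\le\sigma^2/a$. Hence
$$Z\le Z^a+\Gamma+\int_a^\infty\sup_f\#\{i\le n:|f(X_i)|>t\}\,dt. \tag{11}$$

We bound $Z^a$ by the argument of [1, 2]. Put
$$R=E\sup_f\Big|\sum_i\xi_if^a(X_i)\Big|,\qquad s_n^2=\sup_f\sum_if^a(X_i)^2,\qquad b_n^2=\sum_iF(X_i)^2 .$$
Truncation does not increase covering numbers. By concavity, $J(x)\le\sqrt\kappa\max(\delta,x)$. Dudley's inequality and (7) give
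$$R\lesssim E\big[b_nJ(s_n/b_n)\big]\le\sqrt\kappa\,E(\delta b_n+s_n)\le\sqrt\kappa\Big(\sigma\sqrt n+\sqrt{n\sigma^2+8aR}\Big).$$
Thus $R\lesssim G+a\kappa\lesssim\Gamma$. By (7) again, $\|Z^a\|_q\lesssim\Gamma$.

Now let $\mathcal A_t=\{j:t\le\tau_j\}$. The integrand in (11) is at most
$$1_{\{t\le\tau\}}\big(N(t,\mathcal A_t)+N_*(t)\big)+\sum_{j=0}^m1_{\{t>\tau_j\}}\#\{i\le n:\varepsilon_jF(X_i)>t\}.$$
For $t\le\tau$, this holds because $S_j(t)\subset\{\varepsilon_jF>t\}$. For $t>\tau$, the term $j=0$ alone suffices.

The integral of the second part is at most $\sum_j\sum_i(\varepsilon_jF(X_i)-\tau_j)_+$. For the first part, use Minkowski's inequality, Proposition 6 and (8). The $L_q$-norm of its integral is at most a constant times
$$\int_a^\infty\frac{n\sigma^2}{t^2}\,dt+B(\tau,q)+\sum_jB(\tau_j,h_j).$$
The remaining integral equals $\Gamma$. ∎

When $q=1$, the term $B(\tau,1)$ is absorbed by $\sum_jB(\tau_j,h_j)$. Also $(\delta/16)\sqrt{H(\delta/16)}\le J(\delta)$, so
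$$h_j\le H(\delta/16)\le256\kappa . \tag{12}$$

**Proof of Theorem 1(a).** Take $\tau_j=\varepsilon_ju$. By (8) and (12), $\sum_jB(\tau_j,h_j)\lesssim B(u,\kappa)$. For $q=1$, the last terms in Theorem 7 sum to at most $2nP(F-u)_+$. If $F\le1$ and $u=1$, they vanish for every $q$, which gives (3). ∎

**Proof of Theorem 1(b).** For all $D,L,\nu>0$,
$$\psi(DL,\nu)\le\frac{2D}\alpha+\sqrt{DL\nu}\;e^{\alpha L/4}. \tag{13}$$
Indeed, if $DL/\nu\ge e^{\alpha L/2}$, the first term is an upper bound. Otherwise $\psi(DL,\nu)\le DL$, which is at most the second term.

Put $D_j=H(\varepsilon_j/16)$ and $L_j=\log(e\varepsilon_j/\delta)$. Take $\tau_j=\varepsilon_ju_j$ with arbitrary $u_j>0$. By (13),
$$B(\tau_j,h_j)\le\frac2\alpha\,\varepsilon_ju_jD_j+\sigma\sqrt{nD_jL_j}\;e^{\alpha L_j/4}.$$
By (4) and (12), $D_j\lesssim_{K,\alpha}\kappa e^{-\alpha L_j}$. The numbers $L_j\ge1$ are spaced $\log2$ apart. Therefore
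$$\sum_j\sigma\sqrt{nD_jL_j}\;e^{\alpha L_j/4}\lesssim_{K,\alpha}G\sum_j\sqrt{L_j}\,e^{-\alpha L_j/4}\lesssim_\alpha G .$$
Apply Theorem 7 with $q=1$ and optimize each $u_j$ separately:
$$EZ\lesssim_{K,\alpha}G+\sum_j\varepsilon_j\Lambda(D_j)\le G+32\int_0^1\Lambda(H(\varepsilon))\,d\varepsilon .$$
Finally, (2) with $p=2$ gives $\int_0^\delta\Lambda(H(\varepsilon))\,d\varepsilon\le G$. ∎

## 6. Proof of Theorem 2

Let $X=(F,\xi,\zeta)$ have independent coordinates, where $\xi$ is a random sign and $\zeta$ is uniform on $[L]$. We use centred functions of the form $\xi Fg(\zeta)$ with $|g|\le1$. If a class of functions $g$ satisfies (1) with envelope $1$, then the functions $\xi Fg(\zeta)$ satisfy (1) with envelope $F$. To see this, reweight $Q$ by $F^2$.

For every probability measure $Q$ on $[L]$, every integer $d\ge 1$ and $0<\varepsilon\le1$,
$$\log N\big(\{1_C:|C|\le d\},L_2(Q),\varepsilon\big)\le d\log(e/\varepsilon^2). \tag{14}$$
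Indeed, deleting from $C$ all points of mass at most $\varepsilon^2/d$ moves $1_C$ by at most $\varepsilon$. What remains has at most $d$ elements and lies in a fixed set of size at most $d/\varepsilon^2$. There are at most $(e/\varepsilon^2)^d$ such sets.

**Part (a).** Put $d_j=\lfloor H(2^{-j})\rfloor$. For a large integer $r$, let
$$\mathcal G=\Big\{\sum_{j=1}^r2^{-j}1_{C_j}:\ |C_j|\le d_j\Big\}.$$
To cover $\mathcal G$ at radius $3\cdot2^{-l}$, discard the terms with $j>l$, and approximate each remaining $1_{C_j}$ within $4^{j-l}$. By (14) and (4), the logarithm of the size of this cover is at most
$$\sum_{j\le l}H(2^{-j})\big(1+4(l-j)\log2\big)\le C_1H(2^{-l}),\qquad C_1=C_1(K,\alpha).$$
Choose $c\in(0,1/6]$ with $C_1K(6c)^\alpha\le1$. Then $c\mathcal G$ satisfies (1) with envelope $1$. For $\varepsilon\ge c$, one ball suffices. For $\varepsilon<c$, choose $l$ with $3\cdot2^{-l}\le\varepsilon/c<6\cdot2^{-l}$ and apply (4).

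Let $\mathcal F=\{c\,\xi Fg(\zeta):g\in\mathcal G\}$. For large $L$ we have $Pf^2\le\|F\|_2^2\sum_jd_j/L\le\sigma^2$, and the labels $\zeta_1,\dots,\zeta_n$ are distinct with probability at least $1/2$.

Let $I_j$ index the $k_j=\min(d_j,n)$ largest of the sampled values $F_1,\dots,F_n$. When the labels are distinct, take $C_j=\{\zeta_i:i\in I_j,\ \xi_i=1\}$ for all $j$, or take the corresponding sets with $\xi_i=-1$. One of the two choices gives
$$Z\ge\frac c2\sum_{j=1}^r2^{-j}\sum_{i\in I_j}F_i .$$

Represent $F_i=F^*(U_i)$ with independent uniform $U_i$. Keep index $i$ if $U_i\le k_j/(2n)$ and fewer than $k_j$ other indices satisfy this inequality. At most $k_j$ indices are kept. By Markov's inequality and concavity of $\Lambda$,
$$E\sum_{i\in I_j}F_i\ge\tfrac12\Lambda(k_j/2)\ge\tfrac18\Lambda(2k_j)\ge\tfrac18\Lambda(H(2^{-j})).$$
The labels are independent of the $F_i$. Moreover, the convergent series $\sum_{j\ge1}2^{-j}\Lambda(H(2^{-j}))$ is at least $\int_0^1\Lambda(H(\varepsilon))\,d\varepsilon$. Taking $r$ large proves (a).

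**Preparation for (b) and (c).** In the remaining lower bounds, $F$ is Bernoulli with mean $b^2$. Then $\Lambda(D)=\min(D,\mu)$.

The expectation $EZ$ is nondecreasing and subadditive in the sample size. Its value at sample size $k$ is thus at most $1+k/n$ times its value at $n$. So, at the cost of a factor $2$, we may use a Poisson$(n)$ sample size.

The sums $Y_l=\sum_i\xi_iF_i1_{\{\zeta_i=l\}}$ are then independent copies of $Y(\mu/L)$, where $Y(\lambda)$ denotes a sum of Poisson$(\lambda)$ many independent signs. We have
$$\Pr\Big(Y(\lambda)\ge\tfrac12\max(1,\sqrt\lambda)\Big)\ge e^{-3}\min(1,\lambda).$$
For $\lambda\le1$, consider the event that there is exactly one sign and it is positive. For $\lambda\ge1$, use symmetry and the Paley–Zygmund inequality, with $EY^2=\lambda$ and $EY^4=\lambda+3\lambda^2$. Writing $Y(\nu)$ as a sum of $r$ independent copies of $Y(\nu/r)$ gives
$$\Pr\Big(Y(\nu)\ge\tfrac12\max(r,\sqrt{\nu r})\Big)\ge\big(e^{-3}\min(1,\nu/r)\big)^r. \tag{15}$$

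**Part (b).** Constants here may depend on $K,\alpha,\beta$. Put
$$I=\int_0^1\min(\mu,H(\varepsilon))\,d\varepsilon,\qquad \varepsilon_*=\inf\{\varepsilon:H(\varepsilon)\le\mu\}\in(0,1].$$
For $\varepsilon<\varepsilon_*$ we have $\mu<H(\varepsilon)\le K\mu(\varepsilon_*/\varepsilon)^\beta$. Hence
$$\int_0^{\varepsilon_*}\sqrt{\mu H(\varepsilon)}\,d\varepsilon\lesssim\mu\varepsilon_*\le I. \tag{16}$$
By (2), every admissible envelope satisfies $\Lambda(D)\le\min(D,\sqrt{\mu D})$. So Theorem 1(b) and (16) give $\mathcal W\lesssim G+I$.

Part (a) gives $\mathcal W\gtrsim I$. If $\delta\le\varepsilon_*$, then $G\lesssim I$ by (16), and we are done.

If $\delta>\varepsilon_*$, take $L=\lfloor H(\delta)\rfloor\le\mu$ and $\mathcal F=\{\delta\xi F1_C(\zeta):C\subset[L]\}$. This class has $2^L$ elements, and one ball covers it when $\varepsilon\ge\delta$. It therefore satisfies (1), and clearly $Pf^2\le\sigma^2$. By (15) with $r=1$,
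$$EZ\gtrsim\delta\sum_{l=1}^LE(Y_l)_+\gtrsim\delta\sqrt{\mu L}\gtrsim G .$$
The last step uses $J(\delta)\lesssim\delta\sqrt{H(\delta)}$, which follows from $\beta<2$.

**Part (c).** Jensen's inequality gives $\kappa\le\delta^{-1}\int_0^\delta H\le2H(\delta)$. The upper bound now follows from (3).

For the lower bound, put $d=\lfloor v/2\rfloor$, $R=\lceil\delta^{-2}\rceil$ and $L=dR$. Take $\mathcal F=\{\xi F1_C(\zeta):|C|\le d\}$. It satisfies (1) by (14), and $Pf^2\le b^2/R\le\sigma^2$. Set
$$\nu=\mu/L\ge1/R,\qquad\ell=\log(eR),\qquad y=\psi(\ell,\nu),\qquad r=\max(1,\lfloor y/4\rfloor)\ge y/8 .$$
The right side of (15) is at least $e^{-3}/R$. This is immediate if $y<4$. If $y\ge4$, it is at least $\exp(-4r\log(e+\ell/\nu))\ge e^{-\ell}$.

Split $[L]$ into $d$ groups of size $R$. In each group, with probability bounded below by an absolute constant, some $Y_l$ is at least $\frac12\max(r,\sqrt{\nu r})$. Choosing one such label from each group that has one gives
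$$EZ\gtrsim d\big(y+\sqrt{\nu y}\big)\gtrsim d\big(y+\sqrt{\nu\ell}\big)=\psi(d\ell,d\nu)+\sqrt{d\nu\cdot d\ell}.$$
Here we used $y\ge\ell/2$ when $\ell\le\nu$, and $y\ge\sqrt{\nu\ell}/2$ otherwise. Since $d\ell\ge H(\delta)/4$ and $d\nu\ge n\sigma^2/2$, the proof is complete. ∎

## 7. Proofs of the applications

**Proof of Theorem 3.** Let $Z_{i,k}$ be the supremum $Z$ for the class $\mathcal F_i$ and sample size $k$. It is a submartingale in $k$. Put $q_i=x+1+2\log(i+1)\ge2$. By the inequalities of Doob and Markov,
$$\Pr\Big(\max_{k\le n}Z_{i,k}>2e\|Z_{i,n}\|_{q_i}\Big)\le e^{-q_i}.$$
These probabilities sum to at most $e^{-x}$. Apply (3) to each slice, noting that $\delta_i\|F_i\|_2\le t_i\le2\sigma(f)$ on $\mathcal F_i$. This proves (6).

For $c>0$, the function $t\mapsto t\log(e+c/t^2)$ is increasing. Indeed, with $z=e+c/t^2$, its derivative is $\log z-2+2e/z\ge\log2$. Dividing (6) by $n\sigma(f)$ therefore gives the bound on $T_n(r)$.

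For the almost sure statement, apply (6) with sample size $2^k$ and $x=2\log k$, and use the Borel–Cantelli lemma. The maximum in (6) covers every $n\in(2^{k-1},2^k]$.

It remains to compare with [1, Theorem 4.6]. There $\|f\|_2\le C'\sigma_Pf$, so we take $\sigma(f)=C'\sigma_Pf$ and the same slicing ratio. Every slice of a VC-subgraph class, with its minimal envelope, satisfies (1) with $H_i(\varepsilon)=v\log(A/\varepsilon)$ for fixed $A\ge e$ and $v\ge1$. Hence
$$\kappa_i\le2v\log\big(A\max(1,\|F_i\|_2/t_i)\big).$$
Each of our slices that meets the range of the supremum lies in two consecutive slices of [1]. Also $i+1\le\log_\rho(\rho s/r)$ when $t_i>r$. Thus $w(C'r_n)=O(\widetilde w_n)$, where $\widetilde w_n$ is the quantity defined in [1, (4.14)].

If $\liminf nr_n^2/\widetilde w_n>0$, then $a_n(r_n,\widetilde w_n)=O(\sqrt{\widetilde w_n/n})$. If $nr_n^2/\widetilde w_n\to0$, then
$$a_n(r_n,\widetilde w_n)=O\Big(\frac{\widetilde w_n}{nr_n\log(\widetilde w_n/(nr_n^2))}\Big).$$
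These are the rates in parts (a) and (b) of that theorem. Replacing $\widetilde w_n$ by $\widetilde w_n\vee\log\log n$ gives its part (c). ∎

**Proof of Corollary 4.** Constants may depend on the model, but not on $n$. We may assume $p\le1+2/\alpha$, since a larger $p$ does not change the order of the claimed rate $r_n$. Then $\alpha(1-1/p)\le2\alpha/(2+\alpha)<1$.

Put $f_g=(g-g_0)^2-2\eta(g-g_0)$ and $F=8+4|\eta|$. Then $|f_g|\le F$ and $|f_g-f_{g'}|\le F|g-g'|/2$. Reweighting $Q$ by $F^2$, and using covers of $\mathcal G$ of radius $2\varepsilon$ with centres in $\mathcal G$, shows that the functions $f_g$ satisfy (1).

The conditional variance bound gives $\|f_g\|_2\lesssim\|g-g_0\|_2$. Let $Z(r)$ be the supremum $Z$ for $\{f_g:\|g-g_0\|_2\le r\}$. Theorem 1(b) and (2) give
$$EZ(r)\lesssim\sqrt n\,r^{1-\alpha/2}+n^{1/p}\int_0^1\varepsilon^{-\alpha(1-1/p)}\,d\varepsilon\lesssim\sqrt n\,r^{1-\alpha/2}+n^{1/p}.$$

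We have $P_nf_{\hat g}\le0$ and $Pf_g=\|g-g_0\|_2^2$. So $r<\|\hat g-g_0\|_2\le2r$ implies $Z(2r)>nr^2$. For $r=2^jTr_n$ with $T\ge1$, Markov's inequality bounds the probability of this event by a constant times $(2^jT)^{-1}$. Summing over $j\ge0$ gives $\Pr(\|\hat g-g_0\|_2>Tr_n)\lesssim1/T$. ∎

## References

1. E. Giné and V. Koltchinskii, Concentration inequalities and asymptotic results for ratio type empirical processes, *Ann. Probab.* 34 (2006). arXiv:math/0606788.
2. A. van der Vaart and J. A. Wellner, A local maximal inequality under uniform entropy, *Electron. J. Stat.* 5 (2011). arXiv:1012.5533.
3. V. Chernozhukov, D. Chetverikov and K. Kato, Gaussian approximation of suprema of empirical processes, *Ann. Statist.* 42 (2014). arXiv:1212.6885.
4. Y. Ding, R. Li and L. Xue, New empirical process tools and their applications to robust deep ReLU networks and phase transitions for nonparametric regression. arXiv:2511.15841, version of November 2026.
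5. P. Major, Sharp tail distribution estimates for the supremum of a class of sums of i.i.d. random variables, *Stochastic Process. Appl.* 126 (2016), 118–137.
6. S. Basu and A. K. Kuchibhotla, Maximal inequalities for independent random vectors. arXiv:2504.17885.
7. W. Chang, Worst-case maximal inequalities for heavy-tailed random vectors. arXiv:2607.00261.
8. A. K. Kuchibhotla and R. K. Patra, On least squares estimation under heteroscedastic and heavy-tailed errors, *Ann. Statist.* 50 (2022). arXiv:1909.02088.
9. K. S. Alexander, Rates of growth and sample moduli for weighted empirical processes indexed by sets, *Probab. Theory Related Fields* 75 (1987), 379–423.
10. Q. Han and J. A. Wellner, Convergence rates of least squares regression estimators with heavy-tailed errors, *Ann. Statist.* 47 (2019). arXiv:1706.02410.
11. E. Giné, R. Latała and J. Zinn, Exponential and moment inequalities for U-statistics, in *High Dimensional Probability II*, Birkhäuser (2000), 13–38.
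12. N. Alon, S. Hanneke, S. Moran and T. Waknine, Uniform convergence at optimal rate and scale. arXiv:2610.24336.
13. S. Mendelson and R. Vershynin, Entropy and the combinatorial dimension, *Invent. Math.* 152 (2003), 37–55.
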